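\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dm}{\,\mathrm{d}\mu}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Weighted $\infty$-Willmore Surfaces of Arbitrary Genus and Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study closed surfaces in $\R^3$ which minimise, or pseudo-minimise, the weighted norm $\norm{\xi H}_{L^\infty}$ of the mean curvature at fixed area $A$. Gallagher and Moser derived a PDE system for such surfaces when they are spheres with $\norm{\xi H}_{L^\infty}^2A<8\pi$. We remove both restrictions and identify the coefficient which was left undetermined in their system. We then show that the system, together with one further necessary condition, characterises embedded pseudo-minimisers. For the existence of minimisers, in contrast, the constant $8\pi$ is optimal. Finally, we disprove the expectation that only spheres can lie below this threshold: for every large genus $g$ there are surfaces with $\norm{H}_{L^\infty}^2A\le 8\pi-(2\pi\log 2-o(1))/g$, and hence there are minimisers of genus $g$.
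\end{abstract}

{\small\noindent\textbf{\textit{MSC---}} 35A15, 35R35, 49Q10, 53A05, 53C42}

\section{Introduction}

The Willmore energy of an immersion $f\colon\Sigma\to\R^3$ of a closed surface is $\int_\Sigma H^2\dm$. Here $\mu$ is the induced measure and $H$ is the mean of the principal curvatures, so that $\Delta f=2H\nu$ for the unit normal $\nu$. This energy has a minimiser in every genus \cite{Simon,BK}, and immersions with energy below $8\pi$ are embedded \cite{LY}. Much less is known when the $L^2$ norm of $H$ is replaced by the $L^\infty$ norm, which is not differentiable. The study of that problem was begun by Gallagher and Moser \cite{GM}.

We use their setting, except that $\Sigma$ may be any closed, connected, oriented surface. For $A>0$, let $\mathcal G$ be the set of immersions $f\in\bigcap_{q<\infty}W^{2,q}(\Sigma,\R^3)$ with $H\in L^\infty$ and area $A$. The weight is a function with
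\begin{equation}\label{weight}
\xi\in W^{2,\infty}_{\mathrm{loc}}(\R^3),\qquad \xi\ge1,
\end{equation}
and the problem is to minimise $\mathcal M_\infty[f]=\norm{\xi(f)H}_{L^\infty}$ over $\mathcal G$. In \cite{GM} it is also assumed that
\begin{equation}\label{growth}
\xi(x)\to\infty\quad\text{as }|x|\to\infty,
\end{equation}
which we only need when discussing existence. The following notion from \cite{GM} takes the place of critical points, and includes all minimisers.

\begin{defn}\label{def}
We call $f\in\mathcal G$ an $\infty$-Willmore surface if there is $M>0$ such that
\[
\mathcal M_\infty[f]\le\mathcal M_\infty[\tilde f]+\frac{M}{2A}\int_\Sigma\dist(\tilde f(x),f(\Sigma))^2\,\mathrm d\tilde\mu\qquad\text{for all }\tilde f\in\mathcal G.
\]
\end{defn}

The main theorem of \cite{GM} concerns $\infty$-Willmore spheres satisfying the low-energy inequality
\begin{equation}\label{low}
\mathcal M_\infty[f]^2A<8\pi.
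\end{equation}
It states that they solve the system \eqref{main1}--\eqref{main2} below for some unspecified function $Q\in\bigcap_qL^q$. Our main result needs no assumption on the energy or the genus, determines $Q$, and has a converse.

\begin{thm}\label{thm:main}
Let $\xi$ satisfy \eqref{weight}, let $f\in\mathcal G$ have Gauss curvature $K$, and set
\[
h=\norm{\xi H}_{L^\infty},\qquad Q=2H^2-K+\frac{HD_\nu\xi}{\xi}.
\]
1) If $f$ is an $\infty$-Willmore surface, there are $w\in\bigcap_{q<\infty}W^{2,q}(\Sigma)\setminus\{0\}$ and $\lambda\in\R$ such that
\begin{align}
\tfrac12\Delta w+Qw&=\lambda H,\label{main1}\\
\xi H&=h\sgn(w)\label{main2}
\end{align}
almost everywhere, where $\sgn(0)=0$, and such that
\begin{equation}\label{main3}
\lambda\ge0\qquad\text{or}\qquad\nabla w\ne0\text{ at every zero of }w.
\end{equation}
2) Conversely, if $f$ is an embedding and such $w$ and $\lambda$ exist, then $f$ is an $\infty$-Willmore surface.
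\end{thm}

Embeddedness is automatic under \eqref{low}. For general immersions we prove the same equivalence with a local form \eqref{local} of Definition \ref{def}. We do not claim that part 2) itself extends to them.

Inequality \eqref{low} is also the hypothesis under which minimisers are shown to exist in \cite[Proposition 3]{GM}. On the evidence of several families of tori, Gallagher and Moser expected it to fail for all surfaces of positive genus \cite[Section 2.2]{GM}. This turns out not to be so. Let $\beta_g$ be the infimum of the scale-invariant quantity $\norm H_{L^\infty}^2A$ over immersions of genus $g$.

\begin{thm}\label{thm:genus}
As $g\to\infty$,
\begin{equation}\label{beta}
\beta_g\le8\pi-\frac{2\pi\log2}{g}+o\Big(\frac1g\Big).
\end{equation}
For every sufficiently large genus, $\mathcal M_\infty$ has an embedded minimiser in $\mathcal G$ if $\xi\equiv1$, and also if $\xi$ satisfies \eqref{weight}--\eqref{growth} and equals $1$ on a ball of radius $A^{1/2}$.
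\end{thm}

According to a recent preprint of Heller and Heller \cite{HH}, combined with \cite{HHT}, the least Willmore energy in genus $g$ is $8\pi-(4\pi\log2+o(1))/g$. This is a lower bound for $\beta_g$, so the order $1/g$ in \eqref{beta} is the right one. We leave open the optimal constant, and the question of which small genera have $\beta_g<8\pi$.

Two further strengthenings which one might hope for are false.

\begin{prop}\label{prop:sharp}
1) For every $\Sigma$ and every $\beta>8\pi$, there are $A>0$ and a smooth weight satisfying \eqref{weight}--\eqref{growth} such that $\inf_{\mathcal G}\mathcal M_\infty^2A=\beta$ and the infimum is not attained.\\
2) For some smooth weight satisfying \eqref{weight}--\eqref{growth}, there is an $\infty$-Willmore sphere satisfying \eqref{low} on which $H$ vanishes in a non-empty open set.
\end{prop}

The proof in \cite{GM} is by $L^p$ approximation, and \eqref{low} provides the compactness this requires. We work directly at the given surface instead, and obtain $w$ as a Lagrange multiplier by the classical combination of the inverse function theorem and separation of convex sets.

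Equivalences between pseudo-minimality and a differential system were found by Moser \cite{Moser} for curves and by Katzourakis and Moser \cite{KM} for semilinear operators. There the penalty controls first derivatives. In Definition \ref{def} it does not, and this is why \eqref{main3} appears. For $\lambda<0$ the system is an unstable free boundary problem. The idea that a second-order condition excludes singular points in such problems is due to Monneau and Weiss \cite{MW}; see also \cite{CKT}. The surfaces in Theorem \ref{thm:genus} are two intersecting spheres desingularised by a Scherk surface, in the manner of Kapouleas \cite{Kap}.

Section \ref{sec:lin} derives the multiplier. Section \ref{sec:second} studies its nodal set and completes the proof of Theorem \ref{thm:main}. Section \ref{sec:genus}, which is independent of these, proves \eqref{beta}. Section \ref{sec:exist} contains the existence argument and the examples.

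\section{The Linearised Problem}\label{sec:lin}

\subsection{Graphs over an Immersion; Notation}

Fix $f\in\mathcal G$. Then $h>0$, as there are no closed minimal surfaces in $\R^3$. Norms and gradients refer to the metric induced by $f$, and $\II$ is the second fundamental form. We write $\lesssim$ for inequality up to a constant factor, and $\asymp$ if this holds in both directions. Linear elliptic theory \cite{GT} is used freely.

The normal is not regular enough to serve as a direction of variation, so we fix a smooth map $V\colon\Sigma\to\R^3$ with $V\cdot\nu>0$. For $u\in W^{2,4}(\Sigma)$, always assumed small in $C^1$, let $f_u=f+uV$. Denote its area by $\A(u)$ and put
\[
\Phi(u)=\xi(f_u)H_u,\qquad\Phi_0=\Phi(0)=\xi H.
\]
If $\Phi(u)\in L^\infty$ and $\A(u)=A$, then $f_u\in\mathcal G$ by $L^q$ theory. Hence every $\infty$-Willmore surface has the following local property, for some $C,\delta>0$:
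\begin{equation}\label{local}
h\le\norm{\Phi(u)}_{L^\infty}+C\norm u_{L^2}^2\quad\text{whenever }u\in W^{2,4},\ \norm u_{C^1}\le\delta,\ \A(u)=A.
\end{equation}

The map $\Phi$ is $C^1$ from a neighbourhood of $0$ in $W^{2,4}$ to $L^4$. Its derivative $T=D\Phi(0)$ has principal part $\frac12\xi(V\cdot\nu)\Delta$ and lower-order coefficients in $L^4$, so it is Fredholm of index zero. Furthermore, $\A(u)=\int F(x,u,\nabla u)\dm$, where $F(x,t,p)$ is smooth in $(t,p)$, with derivatives continuous in $x$, and $F_{pp}(x,0,0)=(V\cdot\nu)^2\,\mathrm{Id}$.

Define $k_u>0$ by $k_u\dm=2\xi(f_u)^{-1}V\cdot\nu_u\dm_u$. Since $\det(V,\partial_1f_u,\partial_2f_u)$ does not involve $\nabla u$, we have $k_u(x)=k(x,u(x))$, with $k(x,t)$ uniformly $C^{1,1}$ in $t$. The first variation of area reads
\[
D\A(u)\zeta=-\int_\Sigma\Phi(u)\zeta k_u\dm.
\]
Subtracting the same identity at $u=0$ gives
\begin{equation}\label{eq}
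\B_u(u,\zeta)=-\int_\Sigma(\Phi(u)-\Phi_0)\zeta k_u\dm\qquad(\zeta\in W^{1,2}),
\end{equation}
where
\[
\B_u(v,\zeta)=\int_0^1\Big(D^2\A(\tau u)(v,\zeta)+\int_\Sigma\Phi_0\,\partial_tk(x,\tau u)\,v\zeta\dm\Big)\mathrm d\tau.
\]
This is a symmetric, uniformly elliptic bilinear form with bounded coefficients. These differ pointwise from the coefficients of $\B_0$ by $O(|u|+|\nabla u|)$. Testing \eqref{eq} with $\eta^2u$, for a Lipschitz function $\eta$, gives
\begin{equation}\label{cacc}
\norm{\eta u}_{W^{1,2}}^2\lesssim\int_\Sigma\eta^2|u||\Phi(u)-\Phi_0|\dm+\int_\Sigma(\eta^2+|\nabla\eta|^2)u^2\dm.
\end{equation}

Orthogonality will refer to $\langle v,\zeta\rangle=\int v\zeta k_0\dm$. Linearising \eqref{eq} shows that $\B_0(v,\zeta)=-\langle Tv,\zeta\rangle$. Thus $T$ is symmetric and its range is $(\ker T)^\perp$. We introduce the finite-dimensional space
\[
\N=\{\zeta\in W^{2,4}:T\zeta=\lambda_\zeta\Phi_0\text{ for some }\lambda_\zeta\in\R\}.
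\]
If $\A(u)=A$, then $R(u):=\langle\Phi_0,u\rangle$ equals $\A(u)-\A(0)-D\A(0)u$. So for some $c,C>0$,
\begin{equation}\label{R}
c\norm u_{W^{1,2}}^2-C\norm u_{L^2}^2\le R(u)\le C\norm u_{W^{1,2}}^2.
\end{equation}
For such $u$ and for $\zeta\in\N$ we have $\B_0(u,\zeta)=-\lambda_\zeta R(u)$, and \eqref{eq} becomes
\begin{equation}\label{key}
\int_\Sigma(\Phi(u)-\Phi_0)\zeta k_u\dm=\lambda_\zeta R(u)+O\Big(\int_\Sigma(|\zeta|+|\nabla\zeta|)(u^2+|\nabla u|^2)\dm\Big).
\end{equation}

\subsection{Prescribing the Weighted Mean Curvature}

We can prescribe $\Phi(u)$ up to an error in $\N$. Because $\N$ is finite-dimensional, this error is controlled in $L^\infty$.

\begin{lem}\label{lem:solve}
Let $Y=\{v\in W^{2,4}:\langle\Phi_0,v\rangle=0\}$. Then $L^4=T(Y)\oplus\N$, and the sum is orthogonal. There is a $C^1$ map $\psi\mapsto(u,z)\in W^{2,4}\times\N$, defined near $0\in L^4$, such that
\[
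\Phi(u)=\Phi_0+\psi+z,\qquad\A(u)=A,\qquad\norm u_{L^2}+\norm z_{L^\infty}\lesssim\norm\psi_{L^1}.
\]
The derivative of $z$ at $0$ vanishes on $\N^\perp$.
\end{lem}

\begin{proof}
Orthogonality follows from the symmetry of $T$. If $\Phi_0\perp\ker T$, then $\dim\N$ and the codimension of $T(Y)$ both equal $\dim\ker T+1$. Otherwise both equal $\dim\ker T$. This gives the decomposition.

Let $Y'$ be the orthogonal complement of $Y\cap\ker T$ in $W^{2,4}$. By the decomposition, the map $(u,z)\mapsto(\Phi(u)-z,\A(u))$ from $Y'\times\N$ to $L^4\times\R$ has invertible derivative at $0$. The inverse function theorem gives everything except the estimate.

If the estimate fails on every neighbourhood, there are $\psi_j\to0$ in $L^4$ with $\norm{\psi_j}_{L^1}=o(n_j)$, where $n_j=\norm{u_j}_{L^2}+\norm{z_j}_{L^\infty}$. The $W^{1,3/2}$ estimate for equations in divergence form holds for $\B_0$, whose leading coefficients are continuous, and hence uniformly for $\B_{u_j}$. As $W^{1,3}\subset L^\infty$, equation \eqref{eq} yields $\norm{u_j}_{W^{1,3/2}}\lesssim n_j$. So a subsequence of $(u_j,z_j)/n_j$ converges in $L^4\times\N$ to some $(v,z)\ne0$.

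We have $\langle\Phi_0,v\rangle=0$, because $|R(u_j)|\lesssim\norm{u_j}_{C^1}n_j$. By \eqref{eq}, also $\langle v,T\zeta\rangle=\langle z,\zeta\rangle$ for all $\zeta\in W^{2,4}$. The choice $\zeta=z$ gives $z=0$, and then $v\in Y\cap\ker T$. But $v$ is orthogonal to this space, so $v=0$, a contradiction.
\end{proof}

\subsection{Multipliers}

We call $\omega\in\N\setminus\{0\}$ a \emph{multiplier} if $\Phi_0\omega=h|\omega|$ almost everywhere.

\begin{lem}\label{lem:mult}
If \eqref{local} holds, then a multiplier exists. If in addition every multiplier has $\lambda_\omega<0$, there are $\psi_*\in L^\infty$ and $\kappa>0$ with
\[
\norm{\Phi_0+\psi_*}_{L^\infty}<h,\qquad\langle\psi_*,\zeta\rangle=\kappa\lambda_\zeta\quad\text{for all }\zeta\in\N.
\]
\end{lem}

\begin{proof}
Consider the convex set $\mathcal C=\{\langle\psi,\cdot\rangle:\norm{\Phi_0+\psi}_{L^\infty}<h\}\subset\N^*$. For $\zeta\in\N\setminus\{0\}$ we have $\sup_{\ell\in\mathcal C}\ell(\zeta)=\langle h|\zeta|-\Phi_0\zeta,1\rangle$. This is non-positive exactly when $\zeta$ is a multiplier.

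Suppose that $0\in\mathcal C$, so that some $\psi\perp\N$ has $\norm{\Phi_0+\psi}_{L^\infty}=h-c<h$. Apply Lemma \ref{lem:solve} to $t\psi$ for small $t>0$. Then $u=O(t)$ and $z=o(t)$, and convexity of the norm gives $\norm{\Phi(u)}_{L^\infty}\le h-ct+o(t)$. This contradicts \eqref{local}. Hence $0\notin\mathcal C$, and separating $0$ from $\mathcal C$ produces a multiplier.

If $\mathcal C$ contains no positive multiple of the functional $\zeta\mapsto\lambda_\zeta$, separation gives $\zeta\neq0$ with $\ell(\zeta)\le\kappa\lambda_\zeta$ for all $\ell\in\mathcal C$ and $\kappa>0$. Letting $\kappa\to0$ and $\kappa\to\infty$, we find that $\zeta$ is a multiplier with $\lambda_\zeta\ge0$.
\end{proof}

\begin{lem}\label{lem:translate}
A function $\omega$ is a multiplier with $\lambda_\omega=\lambda$ if and only if $w=(V\cdot\nu)\omega$ lies in $\bigcap_qW^{2,q}\setminus\{0\}$ and satisfies \eqref{main1} and $\xi Hw=h|w|$.
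\end{lem}

\begin{proof}
Let $X\in W^{2,4}(\Sigma,\R^3)$ and $\phi=X\cdot\nu$. If $f$ is smooth, the variation of $\xi H$ in the direction $X$ is $\delta_X(\xi H)=\xi(\frac12\Delta\phi+Q\phi)+X^\top\cdot\nabla(\xi H)$. So for $w\in W^{1,4}$,
\begin{equation}\label{var}
\int_\Sigma\frac w\xi\,\delta_X(\xi H)\dm=\int_\Sigma\Big(-\frac12\nabla w\cdot\nabla\phi+Qw\phi-\xi H\dv\frac{wX^\top}\xi\Big)\dm.
\end{equation}
Both sides are continuous in $f\in W^{2,4}$, so \eqref{var} holds for our $f$ as well.

Now let $\xi Hw=h|w|$. Since $\nabla w=0$ almost everywhere on $\{w=0\}$, the last term equals $-h\dv(|w|X^\top/\xi)$ and integrates to zero. For $X=vV$, the left-hand side is $\frac12\langle Tv,\omega\rangle$, while $\int H\phi\dm=\frac12\langle\Phi_0,v\rangle$. The corresponding functions $\phi$ are dense in $W^{1,4}$. Thus $w$ solves \eqref{main1} weakly if and only if $\langle Tv,\omega\rangle=\lambda\langle\Phi_0,v\rangle$ for all $v\in W^{2,4}$. By the decomposition in Lemma \ref{lem:solve}, this means that $\omega\in\N$ and $\lambda_\omega=\lambda$. Finally, weak solutions lie in every $W^{2,q}$, because $Q$ lies in every $L^q$.
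\end{proof}

\begin{rem}
Taking $X=f$ in \eqref{var} and using $\int Hf\cdot\nu\dm=-A$ gives
\[
\lambda A=h\int_\Sigma|w|\,\frac{\xi-f\cdot D\xi}{\xi^2}\dm.
\]
So \eqref{main3} is automatic if $x\cdot D\xi(x)\le\xi(x)$, and in particular in the unweighted problem.
\end{rem}

\section{Second-Order Conditions}\label{sec:second}

\subsection{The Nodal Set}

Throughout this section, $\omega$ is a multiplier and $w$, $\lambda$ are as in Lemma \ref{lem:translate}. Let
\[
Z=\{w=0\},\qquad S=\{x\in Z:\nabla w(x)=0\},\qquad d=\dist(\cdot,Z).
\]
The sets $Z$ and $S$ do not change if $w$ is replaced by $\omega$. Near a given point we use isothermal co-ordinates centred there, which exist and are of class $C^1$ because the metric is H\"older continuous. Then $B_\rho$ denotes a co-ordinate disc and $r$ the radial variable.

\begin{lem}\label{lem:nodal}
Suppose that $Z\neq\emptyset$.\\
1) Off $Z$ we have $|\II|\lesssim d^{-1/4}$. Hence $\Delta w=2\lambda H+O(d^{1/2})$ almost everywhere.\\
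2) If $\lambda=0$, then at each point of $Z$ there is $n\ge1$ such that $\rho^{-n}w(\rho\,\cdot)$ converges in $C^1_{\mathrm{loc}}$, as $\rho\to0$, to a non-zero homogeneous harmonic polynomial of degree $n$. In particular, $S$ is finite.\\
3) We have $H=0$ almost everywhere on $Z$, so \eqref{main2} holds.
\end{lem}

\begin{proof}
1) Near $x\notin Z$, write the surface as a graph over a disc of radius comparable to $d(x)$ in the tangent plane, on which $H=\pm h/\xi$ with a fixed sign. The graph function is uniformly $C^{1,3/4}$, and so has size $O(d^{7/4})$. The interior Schauder estimate gives $|\II(x)|\lesssim d^{-1/4}$. As $Q=\frac12|\II|^2+O(1)$ and $|w|\lesssim d$, we obtain $|Qw|\lesssim d^{1/2}$.

2) On a small disc, \eqref{main1} has a positive solution $w_0\in W^{2,4}$, and $v=w/w_0$ satisfies $|\Delta v|\lesssim|\nabla v|$. In complex notation, $|\bar\partial(\partial v)|\lesssim|\partial v|$. By the similarity principle \cite{Vekua}, $\partial v$ is the product of a holomorphic function and a continuous function without zeros. So either $w$ vanishes near the point, or the asserted limit exists and $\nabla v\ne0$ in a punctured neighbourhood. It follows that the interior of $Z$ is closed, hence empty, and the first alternative never occurs.

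3) Almost everywhere on $Z$ we have $\Delta w=0$, and so $\lambda H=0$. If $\lambda=0$, then $Z$ is a null set by 2).
\end{proof}

\subsection{Necessity of Condition \eqref{main3}}

In this subsection $\lambda<0$. By Lemma \ref{lem:nodal}, $|w|$ is then superharmonic on $U\setminus Z$ for some neighbourhood $U$ of $Z$. Let $\N_0=\{\zeta\in\N:\zeta=0\text{ on }Z\}$.

\begin{lem}\label{lem:compare}
The set $(Z\setminus S)\cup\operatorname{int}Z$ is dense in $Z$. Every $\zeta\in\N_0$ satisfies $|\zeta|\lesssim|w|$.
\end{lem}

\begin{proof}
Arbitrarily close to any point of $\partial Z$ there is a co-ordinate disc in $U\setminus Z$ whose boundary touches $Z$. By Hopf's lemma, the touching point is not in $S$.

For the second claim, let $v=(\zeta-C\omega)^+$ on $\{\omega>0\}$ and $v=0$ elsewhere. This function is Lipschitz, and for large $C$,
\[
\B_0(v,v)=\B_0(\zeta-C\omega,v)=(C\lambda-\lambda_\zeta)\langle h,v\rangle\le0.
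\]
It vanishes outside $\{0<\omega<\norm\zeta_{L^\infty}/C\}$, whose measure tends to zero as $C\to\infty$. By the Sobolev inequality, $\B_0$ is positive definite on functions vanishing outside a set of small measure. So $v=0$ for large $C$. The same argument applies with $-\zeta$ and with $-\omega$.
\end{proof}

The next lemma finds a set near a singular point on which it is cheap to alter the curvature.

\begin{lem}\label{lem:sets}
Let $x_0\in S$. Every small disc $B_\rho$ about $x_0$ contains a set $E$ of measure $m>0$ on which $w$ does not change sign and such that $\int_E|w|\dm\lesssim m^2$, uniformly in $\rho$.
\end{lem}

\begin{proof}
Suppose first that some circle $\partial B_r$ with $r<\rho$ avoids $Z$, say $w>0$ there. If $w\ge0$ in $B_r$, then $w$ is superharmonic in $B_r$ and $w(x_0)>0$, which is false. So $E=B_r\cap\{w<0\}$ is non-empty, and $w=0$ on $\partial E$. The Faber--Krahn inequality and the boundedness of $\Delta w$ give
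\[
\int_E|w|\dm\lesssim m\norm{\nabla w}_{L^2(E)}\lesssim m\Big(\int_E|w|\dm\Big)^{1/2},
\]
as required.

Otherwise $Z$ meets every such circle. As $\Delta w$ is bounded and $\nabla w(x_0)=0$, we have $|\nabla w|\lesssim r\log(1/r)$. Hence $\{|w|\le t\}\cap\partial B_r$ has length at least $c\min\{r,t/(r\log(1/r))\}$. By Fatou's lemma,
\[
\liminf_{t\to0}\frac{\mu(\{|w|\le t\}\cap B_\rho)}{t}\gtrsim\int_0^\rho\frac{\mathrm dr}{r\log(1/r)}=\infty.
\]
So for small $t$, one of the sets $\{0\le\pm w\le t\}\cap B_\rho$ has measure at least $t$, and we take it as $E$.
\end{proof}

To cancel the error $z$ in Lemma \ref{lem:solve}, we will also move the nodal set away from $x_0$.

\begin{lem}\label{lem:correct}
Let $x_0\in S$. There are a basis $\zeta_1,\dots,\zeta_l$ of a complement of $\N_0$ in $\N$, and functions $\chi_a\in L^4$ depending continuously on small $a\in\R^l$, with the following properties. The $\chi_a$ vanish on a fixed neighbourhood of $x_0$, we have $|\Phi_0+\chi_a|\le h/2$ almost everywhere on $\{\chi_a\ne0\}$, and for all $v\in W^{1,2}$,
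\[
\langle\chi_a,\zeta_i\rangle=a_i+o(|a|),\qquad\int_\Sigma|\chi_aw|\dm\lesssim|a|^2,\qquad\int_\Sigma|\chi_av|\dm\lesssim|a|\norm v_{W^{1,2}}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:compare}, there are points $y_1,\dots,y_l\neq x_0$ of $(Z\setminus S)\cup\operatorname{int}Z$ whose evaluation functionals form a basis of $(\N/\N_0)^*$. We define $\chi_a$ on small disjoint neighbourhoods $U_i$ of these points, and set it to zero elsewhere. If $y_i\in\operatorname{int}Z$, let $\chi_a=a_i$ on $U_i\subset Z$. If $y_i\in Z\setminus S$, let $U_i$ be a rectangle in $C^1$ co-ordinates with $x_2=w$. There we put $\chi_a=-\Phi_0$ where $w$ lies strictly between $0$ and $-a_i$, and $\chi_a=0$ otherwise.

Then $\langle\chi_a,\zeta\rangle=\sum_ia_i\ell_i(\zeta)+o(|a|)$ for $\zeta\in\N$, where $\ell_i$ is integration against a non-zero positive measure on $Z\cap U_i$. If the $U_i$ are small enough, the $\ell_i$ are again a basis of $(\N/\N_0)^*$, and we choose the $\zeta_i$ dual to them. The second estimate is immediate, and the third follows from the trace inequality on the lines $x_2=\mathrm{const}$.
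\end{proof}

\begin{prop}\label{prop:nec}
If \eqref{local} holds and every multiplier has $\lambda<0$, then $S=\emptyset$.
\end{prop}

\begin{proof}
Suppose that $x_0\in S$, and take $E\subset B_\rho$ and $m$ from Lemma \ref{lem:sets}. Let $\psi_E=\pm\frac h2\mathbf 1_E$, with the sign chosen so that $|\Phi_0+\psi_E|=h/2$ on $E$. With $\psi_*$ and $\kappa$ from Lemma \ref{lem:mult}, apply Lemma \ref{lem:solve} to
\[
\psi=\psi_E+\chi_a+t\psi_*,\qquad|a|\le\Lambda m,\quad0\le t\le m,
\]
where $\Lambda$ will be fixed below. All limits are taken as $\rho\to0$, and are uniform in $(a,t)$. The functions $\psi$ are uniformly bounded and $\norm\psi_{L^1}\lesssim m$. Hence $u\to0$ in $C^1$ and
\[
\norm u_{L^2}+\norm z_{L^\infty}\lesssim m.
\]

We first estimate $G=\norm u_{W^{1,2}}^2$. Inequality \eqref{cacc} with $\eta=1$ gives $G=o(m)$. Next, test \eqref{eq} with a logarithmic cut-off function which equals $1$ on $B_\rho$ and vanishes outside $B_{\sqrt\rho}$. Its $W^{1,2}$ norm tends to zero, while the right-hand side of \eqref{eq} has modulus at least $cm$. So $m^2=o(G)$, and \eqref{R} gives $R(u)\asymp G$. Finally, for any fixed $\eta$ vanishing near $x_0$, inequality \eqref{cacc} and Lemma \ref{lem:correct} give $\norm{\eta u}_{W^{1,2}}=O(m)$. Thus $G$ concentrates at $x_0$. For $\zeta\in\N_0$, Lemma \ref{lem:compare} shows that $\zeta$ and $\nabla\zeta$ vanish at $x_0$, so the error term in \eqref{key} is $o(G)$.

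We now choose $a$ and $t$. Applying \eqref{key} to $\zeta_i$ gives $\langle\psi+z,\zeta_i\rangle=o(m)$, that is,
\[
a_i+\langle z,\zeta_i\rangle=-\langle\psi_E+t\psi_*,\zeta_i\rangle+o(m).
\]
The first term on the right is $O(m)$ with a constant independent of $\Lambda$. If $\Lambda$ is large and then $\rho$ is small, the continuous map
\[
(a,t)\mapsto\big((a_i+\langle z,\zeta_i\rangle)_{i},\ R(u)/\kappa\big)
\]
therefore sends $\{|a|\le\Lambda m\}\times[0,m]$ into itself. By Brouwer's theorem it has a fixed point. There $\langle z,\zeta_i\rangle=0$ for all $i$, and $\kappa t=R(u)\asymp G$.

For $\zeta\in\N_0$, Lemmas \ref{lem:compare}--\ref{lem:correct} give $\int|(\psi_E+\chi_a)\zeta|\dm\lesssim m^2$. Replacing $k_u$ by $k_0$ in the remaining terms on the left of \eqref{key} also costs $O(m^2)$. Hence
\[
\kappa t\lambda_\zeta+\langle z,\zeta\rangle=\lambda_\zeta R(u)+o(G),
\]
and so $\langle z,\zeta\rangle=o(G)$. Altogether, $\norm z_{L^\infty}=o(t)$.

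Where $\psi_E+\chi_a\ne0$ we have $|\Phi(u)|\le h/2+o(1)$. Elsewhere, $|\Phi(u)|=|\Phi_0+t\psi_*+z|\le h-ct+o(t)$ with $c>0$. Since $\norm u_{L^2}^2\lesssim m^2=o(t)$, this contradicts \eqref{local}.
\end{proof}

Part 1) of Theorem \ref{thm:main} now follows from Lemmas \ref{lem:mult}, \ref{lem:translate} and \ref{lem:nodal} and Proposition \ref{prop:nec}. Only \eqref{local} has been used.

\subsection{Sufficiency}

Let $u$ be small in $C^1$, with $\A(u)=A$ and $h_u:=\norm{\Phi(u)}_{L^\infty}\le h$. In this subsection we write
\[
\psi=\Phi(u)-\Phi_0,\qquad I(U)=\int_U|w\psi|\dm,\qquad I=I(\Sigma).
\]
Constants do not depend on $u$.

\begin{lem}\label{lem:interp}
Let $U$ be open and let $U'\subset U\setminus S$ be compact. For every $\varepsilon>0$,
\[
\int_{U'}|\psi|\dm\lesssim I(U)^{1/2},\qquad\int_{U'}|\nabla u|^2\dm\le\varepsilon I(U)+C_\varepsilon\int_Uu^2\dm.
\]
\end{lem}

\begin{proof}
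Each point of $U'$ has a neighbourhood in $U$ such that, for $v$ supported there,
\begin{equation}\label{interp}
\int|\psi v|\dm\lesssim I(U)^{1/2}\norm v_{L^2}^{1/2}\norm v_{W^{1,2}}^{1/2}.
\end{equation}
Indeed, $|\psi|\le2h$, so this is clear where $w\ne0$. Elsewhere we take $C^1$ co-ordinates with $x_2=w$, and combine
\[
\Big(\int|\psi|\,\mathrm dx_2\Big)^2\le16h\int|x_2\psi|\,\mathrm dx_2\quad\text{and}\quad\int\sup_{x_2}v^2\,\mathrm dx_1\lesssim\norm v_{L^2}\norm{\nabla v}_{L^2}
\]
with the Cauchy--Schwarz inequality. Now cover $U'$ by finitely many such neighbourhoods, with cut-off functions $\eta$. The first claim follows from \eqref{interp} with $v=\eta$. The second follows from \eqref{interp} with $v=\eta u$, together with \eqref{cacc} and Young's inequality.
\end{proof}

\begin{prop}\label{prop:suf}
If $\lambda\ge0$ or $S=\emptyset$, then \eqref{local} holds.
\end{prop}

\begin{proof}
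We have $w\psi\le-(h-h_u)|w|\le0$. So $h-h_u\lesssim I$, and it suffices to show that $I\lesssim\norm u_{L^2}^2$. With $\gamma=|\omega|+|\nabla\omega|$, identity \eqref{key} gives
\begin{equation}\label{suf}
cI+\lambda R(u)\le C\int_\Sigma\gamma|\nabla u|^2\dm+C\norm u_{L^2}^2.
\end{equation}
If $S=\emptyset$, we conclude by \eqref{R} and Lemma \ref{lem:interp} with $U'=\Sigma$. If $\lambda>0$, then by \eqref{R} the term $\lambda R(u)$ absorbs the integral over a neighbourhood of $S$, where $\gamma$ is small. Lemma \ref{lem:interp} deals with the rest.

Now let $\lambda=0$. Consider one of the finitely many points of $S$, with vanishing order $n\ge2$ as in Lemma \ref{lem:nodal}. Near it, $|\nabla w|\lesssim r^{n-1}$ and $|w|\lesssim d\,r^{n-1}$, so
\[
\gamma\lesssim|\nabla w|+(1+|\II|)|w|\lesssim r^{n-1}.
\]
The rescaled functions $\rho^{-2}u(\rho\,\cdot)$ and $\psi(\rho\,\cdot)$ still satisfy \eqref{cacc} and $|\psi|\le2h$. Moreover, $\rho^{-n}w(\rho\,\cdot)$ converges in $C^1$ to a function with no critical points in $\{1/4\le r\le2\}$. The proof of Lemma \ref{lem:interp} therefore applies to them, with constants independent of small $\rho$. Scaling back, with $U'_\rho=B_\rho\setminus B_{\rho/2}$ and $U_\rho=B_{2\rho}\setminus \overline B_{\rho/4}$, we obtain
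\begin{equation}\label{dyadic}
\Big(\int_{U'_\rho}|\psi|\Big)^2+\int_{U'_\rho}|\nabla u|^2\lesssim\rho^{2-n}I(U_\rho)+\rho^{-2}\int_{U_\rho}u^2.
\end{equation}
Summation over dyadic annuli gives
\begin{equation}\label{sum}
\int_{B_\rho}\gamma|\nabla u|^2\lesssim\rho I+\int_{B_{2\rho}}r^{n-3}u^2.
\end{equation}
If $n\ge3$, the last term is $O(\norm u_{L^2}^2)$. If $n=2$, it is $O(\rho^{1/3}\norm u_{L^6(B_{2\rho})}^2)$, and we claim that for a fixed small $\rho_0$,
\begin{equation}\label{L6}
\norm u_{L^6(B_{\rho_0})}\lesssim I^{1/2}+\norm u_{L^2}.
\end{equation}
Granting this, we choose $\rho$ small in \eqref{sum} and use Lemma \ref{lem:interp} outside the discs $B_\rho$. The right-hand side of \eqref{suf} is then at most $\frac c2I+C\norm u_{L^2}^2$, as required.

To prove \eqref{L6}, let $\varphi$ be supported in $B_{\rho_0}$ with $\norm\varphi_{L^{6/5}}=1$. Let $\mathsf a$ be the matrix of leading coefficients of $\B_u$, and solve $-\dv(\mathsf a\nabla\zeta)=\varphi$ with $\zeta\in W^{1,2}_0(B_{3\rho_0})$. By the De Giorgi--Nash theorem, $\zeta$ is uniformly bounded in $W^{1,2}\cap C^{\alpha}(B_{2\rho_0})$ for some $\alpha>0$. Take $\eta\in C^\infty_c(B_{2\rho_0})$ equal to $1$ on $B_{\rho_0}$. Test the equation for $\zeta$ with $\eta u$, test \eqref{eq} with $\eta(\zeta-\zeta(0))$, and subtract. The terms $\eta\,\mathsf a\nabla u\cdot\nabla\zeta$ cancel, leaving
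\[
\Big|\int\varphi u\Big|\lesssim\norm u_{L^2}+\int_{B_{2\rho_0}}r^\alpha(|\psi|+|\nabla u|).
\]
By \eqref{dyadic} with $n=2$, the integral of $|\psi|+|\nabla u|$ over each $U'_\rho$ is $O(I^{1/2}+\norm u_{L^2})$. The factor $r^\alpha$ makes the dyadic sum converge, and \eqref{L6} follows by duality.
\end{proof}

\begin{proof}[Proof of part 2) of Theorem \ref{thm:main}]
By Lemma \ref{lem:translate} and Proposition \ref{prop:suf}, property \eqref{local} holds. If $f$ is not an $\infty$-Willmore surface, there are $f_j\in\mathcal G$ with
\begin{equation}\label{contra}
\mathcal M_\infty[f_j]+j\int_\Sigma\dist(f_j,f(\Sigma))^2\dm_j<h.
\end{equation}
In particular $|H_j|\le h$. The monotonicity formula then bounds the area ratios above and below, so $\sup\dist(f_j,f(\Sigma))\to0$. By Allard's compactness theorem \cite{Allard}, a subsequence converges to an integral varifold of mass $A$ supported in $f(\Sigma)$.

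Its multiplicity $\vartheta$ is bounded, and $|\int\vartheta\dv X\dm|\le2h\int\vartheta|X|\dm$ for all $X\in C^1(\Sigma,\R^3)$. By density this holds for $X\in W^{1,2}$, and tangential $X$ show that $\vartheta$ is Lipschitz. Being integer-valued, $\vartheta$ is constant, and it equals $1$ because the mass is $A$.

The area ratios of $f_j$ on small fixed balls are therefore close to one. By Allard's regularity theorem \cite{Allard}, the surfaces are locally graphs of multiplicity one with uniform $C^{1,1/2}$ bounds, so they converge to $f(\Sigma)$ in $C^1$. The map $(x,t)\mapsto f(x)+tV(x)$ is a $C^1$ diffeomorphism for small $|t|$. Hence $f_j$ is a reparametrisation of some $f_{u_j}$, where $u_j\in W^{2,4}$, $u_j\to0$ in $C^1$ and $|u_j|\lesssim\dist(f_{u_j},f(\Sigma))$. For large $j$, \eqref{contra} contradicts \eqref{local}.
\end{proof}

\section{Surfaces of Large Genus}\label{sec:genus}

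Two intersecting spheres of equal radius have $H^2A=8\pi$. Replacing a neighbourhood of their common circle by a bent Scherk surface saves area of order $1/g$. We must do this while increasing $\norm H_{L^\infty}$ by only $o(1/g)$. The notation here is independent of Sections \ref{sec:lin} and \ref{sec:second}.

\subsection{Scherk's Surface}

Fix $\theta\in(0,\pi/4)$, and put $s=\sin\theta$, $c=\cos\theta$ and $b=2sc\log(s/c)$. Scherk's singly periodic minimal surface is
\[
\mathcal S=\{c^2\cosh(x/c)-s^2\cosh(y/s)=\cos z\}\subset\R^2\times(\R/2\pi\mathbb Z),
\]
with unit normal
\begin{equation}\label{normal}
\nu=\frac{(c\sinh(x/c),\,-s\sinh(y/s),\,\sin z)}{sc\,(\cosh(x/c)+\cosh(y/s))}.
\end{equation}
We recall its standard properties; see e.g.\ \cite{Kap}. It has four ends, labelled by $\sigma=\sgn x$ and $\tau=\sgn y$. Let $t=c|x|+s|y|$. Each end is a graph over part of the plane
\[
\{p:\nu^\infty\cdot p=b\},\qquad\nu^\infty=(\sigma s,-\tau c,0),
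\]
of a function which is $O(e^{-t})$ with all its derivatives. The Gauss map is a conformal diffeomorphism onto the unit sphere without the four points $\nu^\infty$, and $|\II|\asymp|\nu-\nu^\infty|\asymp e^{-t}$ on the ends.

\begin{lem}\label{lem:integrals}
Let $\mathcal S_L=\mathcal S\cap\{t\le L\}$ and $\Theta=s^2\log s+c^2\log c$. Then
\[
|\mathcal S_L|=8\pi(L+\Theta)+o(1)\quad(L\to\infty),\qquad\int_{\mathcal S}(\nu_1^2-s|\nu_1|)=8\pi(c^2\log c-s^2\log s).
\]
\end{lem}

\begin{proof}
We omit errors which are exponentially small in $L$. On $\partial\mathcal S_L$ we have $|x|=cL+sb$ and $|y|=sL-cb$. The co-ordinates are harmonic, so Green's formula gives
\[
\int_{\mathcal S_L}|\nabla x|^2=8\pi c(cL+sb),\qquad\int_{\mathcal S_L}|\nabla y|^2=8\pi s(sL-cb).
\]
By \eqref{normal}, the function
\[
z^*=\log\cosh\tfrac12\Big(\frac xc+\frac ys\Big)-\log\cosh\tfrac12\Big(\frac xc-\frac ys\Big)
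\]
has ambient gradient $(-\nu_2,\nu_1,0)=e_3\times\nu$ along $\mathcal S$, so it is a harmonic conjugate of $z$. On $\partial\mathcal S_L$ we find $|z^*|=L+2\Theta$. Hence $\int_{\mathcal S_L}|\nabla z|^2=\int_{\mathcal S_L}|\nabla z^*|^2=8\pi(L+2\Theta)$. The three Dirichlet integrals add up to $2|\mathcal S_L|$, which proves the first formula. Since $\nu_1^2=1-|\nabla x|^2$, we also obtain
\[
\int_{\mathcal S_L}\nu_1^2=8\pi(s^2L+\Theta-scb).
\]

Projection along the $x$-axis maps $\mathcal S_L$ two-to-one onto $\{|y|\le sL-cb\}$ without the hole $\{s\cosh(y/2s)<\sin(z/2)\}$, where $0<z<2\pi$. The area of the hole is $8sJ(s)$, with
\[
J(s)=\int_\theta^{\pi-\theta}\arcosh\frac{\sin\zeta}{s}\,\mathrm d\zeta,\qquad J'(s)=-\frac1s\int_\theta^{\pi-\theta}\frac{\sin\zeta\,\mathrm d\zeta}{\sqrt{c^2-\cos^2\zeta}}=-\frac\pi s.
\]
As $J(1)=0$, we have $J(s)=-\pi\log s$. Thus $\int_{\mathcal S_L}|\nu_1|=8\pi(sL-cb+2s\log s)$, and the second formula follows.
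\end{proof}

\subsection{Correcting the Mean Curvature}

Bending $\mathcal S$ will create the mean curvature $-\nu_1$, whose modulus exceeds the curvature $s$ of the spheres in places. We correct it using the Jacobi operator $\mathcal J=\Delta+|\II|^2$. The linear growth prescribed below tilts the ends so that all four spherical pieces have the same radius to first order.

\begin{lem}\label{lem:jacobi}
There are smooth functions $\eta,v$ on $\mathcal S$ and a number $\delta>0$ such that
\[
\tfrac12\mathcal Jv=\nu_1-\eta,\qquad|\eta|\le s-\delta e^{-t/2},
\]
and such that on each end $v=-\sigma(b/c)t+\mathrm{const}+O(e^{-t/2})$, with all derivatives.
\end{lem}

\begin{proof}
Consider the convex set of smooth functions $\eta$, even in $y$ and in $z$, with $|\eta|<s$ everywhere and $\eta=\sigma(s-e^{-t/2})$ outside some compact set. Each of them satisfies the required inequality for some $\delta$. On this set, $\int_{\mathcal S}\nu_1(\nu_1-\eta)$ is unbounded above. Its infimum, approached as $\eta\to s\sgn\nu_1$, is the integral in Lemma \ref{lem:integrals}. Because $\theta<\pi/4$,
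\[
-4\pi bs/c-8\pi(c^2\log c-s^2\log s)=8\pi(s^2-c^2)\log c>0.
\]
So we can choose $\eta$ with $\int_{\mathcal S}\nu_1(\nu_1-\eta)=-4\pi bs/c$.

Let $v_0$ be smooth, even in $y$ and in $z$, and equal to $-\sigma(b/c)t$ for large $t$. Since $\mathcal J\nu_1=0$, Green's formula gives $\int\nu_1\mathcal Jv_0=-8\pi bs/c$. Thus $E=2(\nu_1-\eta)-\mathcal Jv_0=O(e^{-t/2})$ is orthogonal to $\nu_1$. It is orthogonal to $\nu_2$ and $\nu_3$ by symmetry.

As in \cite{MR}, the Gauss map transforms the equation $\mathcal Jv_1=E$ into
\[
(\Delta_{S^2}+2)v_1=2E/|\II|^2.
\]
The right-hand side is $O(|\nu-\nu^\infty|^{-3/2})$, so it lies in $L^{5/4}(S^2)$, and it is orthogonal to the kernel of $\Delta_{S^2}+2$. There is therefore a solution $v_1\in W^{2,5/4}(S^2)\subset L^\infty$. In the conformal co-ordinates $(|z^*|,z)$ on an end, $v_1$ is a bounded function on a half-cylinder with Laplacian $O(e^{-t/2})$. Fourier expansion in $z$ and Schauder estimates give $v_1=\mathrm{const}+O(e^{-t/2})$, with all derivatives. We take $v=v_0+v_1$.
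\end{proof}

\subsection{Closing the Surface}

For $X=(X_1,X_2)$ in the unit disc and $\varphi\in\R/2\pi\mathbb Z$, define
\[
\Psi(X,\varphi)=\frac{\big(\sqrt{1-|X|^2}\cos\varphi,\ \sqrt{1-|X|^2}\sin\varphi,\ X_2\big)}{1-X_1}.
\]
This is the stereographic projection of the point $(X,\sqrt{1-|X|^2}e^{i\varphi})$ of $S^3$. So $\Psi$ pulls the Euclidean metric back to $(1-X_1)^{-2}(|\mathrm dX|^2+\mathrm d\varphi^2+O(|X|^2))$.

Consider a surface near $\{X=0\}$ with normal $n$, second fundamental form $\II'$ and mean curvature $H'$ in the flat metric $|\mathrm dX|^2+\mathrm d\varphi^2$. Its image under $\Psi$ then has mean curvature
\begin{equation}\label{bend}
H=(1-X_1)H'+O(|X|^2|\II'|)+P(X,n),
\end{equation}
where $P$, the contribution of the Christoffel symbols, is smooth and $P(0,n)=-n_1$. A vertical plane $\{n_1X_1+n_2X_2=a\}$ is mapped into the sphere $\{(n_1-a)|p|^2+2n_2p_3=n_1+a\}$. On such a plane, therefore,
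\begin{equation}\label{sphere}
H=P(X,n)=-\frac{n_1-a}{\sqrt{1-a^2}}.
\end{equation}

\begin{proof}[Proof of \eqref{beta}]
Let $\varepsilon=1/(g+1)$ and $L=(\log\varepsilon)^2$. Constants may depend on $\theta$. Take $g+1$ periods of $\mathcal S_L$, and map them into $(X,\varphi)$-space by
\[
p\mapsto\varepsilon\big(p+\varepsilon v(p)\nu(p)\big).
\]
By Lemma \ref{lem:jacobi}, the resulting surface satisfies
\begin{equation}\label{flat}
|X|\lesssim\varepsilon(1+t),\qquad|\II'|\lesssim\varepsilon^{-1}e^{-t/2},\qquad H'=\nu_1-\eta+O(\varepsilon e^{-t/2})=O(e^{-t/2}).
\end{equation}
The normal graph of an affine function over a plane is a plane. So each end is asymptotic to a vertical plane $\{\bar n_1X_1+\bar n_2X_2=\bar a\}$, where
\[
\bar n=\nu^\infty+\varepsilon\sigma\frac bc(\sigma c,\tau s,0)+O(\varepsilon^2),\qquad\bar a=\varepsilon b+O(\varepsilon^2).
\]
More precisely, if $\bar X$ denotes the nearest point of this plane, then
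\[
X-\bar X=O(\varepsilon e^{-t/2}),\qquad n-\bar n=\nu-\nu^\infty+O(\varepsilon e^{-t/2}).
\]
Note that $\bar n_1-\bar a=\sigma s+O(\varepsilon^2)$. By \eqref{sphere}, all four planes are mapped into spheres of radius $1/s+O(\varepsilon^2)$, and $P(\bar X,\bar n)=-\sigma s+O(\varepsilon^2)$.

The function $P(X,n)+n_1$ vanishes for $X=0$. Its values at $(X,n)$ and $(\bar X,\bar n)$ therefore differ by $O(|X-\bar X|+|X||n-\bar n|)$. It follows that on the ends
\[
P(X,n)=-\nu_1+O\big(\varepsilon^2+\varepsilon(1+t)e^{-t/2}\big).
\]
On any fixed compact part of $\mathcal S$ this is immediate. Inserting it and \eqref{flat} into \eqref{bend}, we obtain
\[
H=-\eta+O\big(\varepsilon^2+\varepsilon(1+t)^2e^{-t/2}\big).
\]
Since $|\eta|\le s-\delta e^{-t/2}$ and $\varepsilon L^2\to0$, this gives
\begin{equation}\label{Hbound}
|H|\le s+O(\varepsilon^2).
\end{equation}

On $\{L-1\le t\le L\}$, use a cut-off function to make each end coincide with its plane near the boundary. This changes $H$ by $O(\varepsilon^{-1}e^{-L/2})=o(\varepsilon^2)$. After applying $\Psi$, continue each end along its sphere to close it with a cap. The result is a smooth, closed, connected, oriented immersed surface satisfying \eqref{Hbound}. Its Euler characteristic is $-2(g+1)+4$, so its genus is $g$.

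It remains to compute the area. Without the caps it is
\[
\varepsilon|\mathcal S_L|(1+O(\varepsilon L))=8\pi\varepsilon(L+\Theta)+o(\varepsilon).
\]
Each cap lies on a sphere of radius $r=1/s+O(\varepsilon^2)$, and is bounded by a circle of radius $\varrho=1+\sigma\varepsilon(cL+sb)+o(\varepsilon)$. It is larger than a hemisphere if $\sigma=1$, and smaller if $\sigma=-1$. Its area is thus
\[
2\pi r\big(r+\sigma\sqrt{r^2-\varrho^2}\big)=\frac{2\pi(1+\sigma c)}{s^2}-2\pi\varepsilon\Big(L+\frac{sb}c\Big)+o(\varepsilon).
\]
Adding the five contributions and using \eqref{Hbound}, we find that
\[
\beta_g\le8\pi+8\pi s^2\Big(\Theta-\frac{sb}{c}\Big)\varepsilon+o(\varepsilon).
\]
This holds for each $\theta<\pi/4$. As $\theta\to\pi/4$, the coefficient of $\varepsilon$ tends to $-2\pi\log2$.
\end{proof}

\section{Behaviour and Existence of $\infty$-Willmore Surfaces}\label{sec:exist}

As in \cite{GM}, existence rests on the compactness theorem of Kuwert, Lamm and Li \cite[Theorem 1.2]{KLL}, which we use in the following form. Let $f_j$ be $W^{2,4}$ immersions of a closed surface, passing through the origin, with $\int(1+H_j^4)\dm_j$ bounded and $\liminf\int H_j^2\dm_j<8\pi$. Then after reparametrisation, a subsequence converges weakly in $W^{2,4}$ to an immersion.

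\begin{proof}[Proof of Theorem \ref{thm:genus}]
We have proved \eqref{beta}. The surfaces used there have area close to $8\pi/s^2$ and lie in a ball of radius $2/s+o(1)$. Scaled to area $A$, they fit in a ball of radius $A^{1/2}$. So for large $g$ and either kind of weight, $\inf\mathcal M_\infty^2A<8\pi$.

The compactness theorem therefore applies to translates of a minimising sequence. If $\xi\equiv1$, the translations are irrelevant. Under \eqref{growth} they are bounded, because the diameters are bounded and $\norm{H_j}_{L^\infty}^2A\ge4\pi$. The limit $f$ has area $A$, and $\xi(f_j)H_j\rightharpoonup\xi(f)H$ in $L^4$. Hence $\norm{\xi H}_{L^\infty}\le\inf\mathcal M_\infty$. Written as a graph over a nearby smooth immersion, $f$ belongs to $\mathcal G$ by $L^q$ theory. It is embedded by \cite{LY}.
\end{proof}

Our non-existence example uses the position vector field and a doubled sphere with catenoidal necks. The same two ingredients appear in the work of M\"uller and R\"oger \cite{MuR} on confined surfaces.

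\begin{proof}[Proof of Proposition \ref{prop:sharp}]
1) Let $A=\beta=8\pi r_0^2$, so that $r_0>1$. Choose a smooth $\xi\ge\max\{1,|x|\}$ with $\xi(x)=|x|$ exactly when $|x|=r_0$. For every $f\in\mathcal G$,
\[
A=-\int_\Sigma Hf\cdot\nu\dm\le\mathcal M_\infty[f]\int_\Sigma\frac{|f|}{\xi(f)}\dm\le\mathcal M_\infty[f]A.
\]
If $\mathcal M_\infty[f]=1$, then $|f|\equiv r_0$. In that case $f$ is a connected covering of a sphere and has area $4\pi r_0^2\ne A$. So $\mathcal M_\infty>1$ on $\mathcal G$.

To see that the infimum is $1$, let $g$ be the genus of $\Sigma$, and fix $g+1$ points of $\R^2$ at mutual distances greater than $4$. For small $\tau>0$, take the two planes $x_3=\pm\tau\log(1/\tau)$. At distance $r\le2$ from each point, replace them by
\[
x_3=\pm\tau\Big(\log(1/\tau)+\eta(r)\log\big(r+\sqrt{r^2-\tau^2}\big)\Big),\qquad r\ge\tau,
\]
where $\eta$ is a cut-off function equal to $1$ on $[0,1]$ and to $0$ near $2$. For $r\le1$ this is a catenoid, so the mean curvature is $O(\tau)$ everywhere.

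Scale this surface by $\sqrt\tau$ and translate it by $\frac12e_3$. Then $|x|^2H=O(\sqrt\tau)$ and $|x\cdot\nu|\le\frac12+O(\sqrt\tau)$. Now apply the inversion $x\mapsto x/|x|^2$. The two planar ends close up smoothly, and we obtain an immersion of $\Sigma$ whose mean curvature has modulus
\[
\big||x|^2H+2x\cdot\nu\big|\le1+O(\sqrt\tau).
\]
As $\tau\to0$, its image tends to a unit sphere and its area tends to $8\pi$. After centring at the origin and scaling to area $A$, we have $\mathcal M_\infty\to1$.

2) For small $\rho>0$, consider the convex surface of revolution, symmetric about its equator, whose outer normal has radial component $\max\{0,r-\rho^2/r\}$ at distance $r$ from the axis. It is an embedded $C^{1,1}$ sphere. It consists of two flat discs of radius $\rho$ and a piece $\Omega$ of a nodoid, on which $H=1$ for the inner normal. Its area tends to $4\pi$ as $\rho\to0$, and we fix $\rho$ so that the area is less than $5\pi$.

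Define a rotationally symmetric function $w\in C^{1,1}$ as follows. On the discs, $w=0$. In $\Omega$, near each boundary circle, $w$ solves the ordinary differential equation $\frac12\Delta w+(2-K)w=1$ with zero Cauchy data, and so is positive. In the rest of $\Omega$, extend $w$ smoothly and positively. The function
\[
\varphi=\frac{1-\frac12\Delta w}{w}-2+K
\]
is then smooth, with compact support in the interior of $\Omega$. We can therefore choose a smooth weight satisfying \eqref{weight}--\eqref{growth} which equals $6/5$ on the surface and has $D_\nu\xi=\varphi\xi$ on $\Omega$.

Now \eqref{main1}--\eqref{main3} hold with $\lambda=1$ and $h=6/5$, and $h^2A<8\pi$. By part 2) of Theorem \ref{thm:main}, the surface is an $\infty$-Willmore sphere.
\end{proof}

\end{document}
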